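\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[includehead,includefoot,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ww}{\mathfrak{w}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
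\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Recognizing algebraic groups acting on affine surfaces]{Recognizing algebraic subgroups \\ in the automorphism group of an affine surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and elementary proof of a theorem of Liendo, Regeta and Urech: an abstract isomorphism between the automorphism groups of two complex normal affine surfaces sends every connected non-unipotent algebraic subgroup onto an isomorphic algebraic subgroup. We use no birational dynamics, no classification of surfaces with a one-parameter group action, and no structure theorem for commuting families of automorphisms. The proof needs only the first surface to be normal. The characterization of affine toric surfaces by their automorphism groups, originally a step in the proof, becomes a consequence of it.
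\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The base field is $\C$ and all varieties are irreducible. We write $\GM$ and $\GA$ for the multiplicative and the additive group of $\C$. A torus is an algebraic group isomorphic to some $\GM^n$.

Let $S$ be an affine surface. An \emph{algebraic subgroup} of $\Aut(S)$ is the image of an algebraic group under a faithful regular action on $S$. Liendo, Regeta and Urech discovered that most of these subgroups can be recognized from the abstract group $\Aut(S)$ \cite[Theorem~1.1]{LRU}. Our aim is a simple proof of their result.

\begin{thm}\label{main}
Let $\phi\colon\Aut(S)\to\Aut(S')$ be an abstract group isomorphism, where $S$ and $S'$ are affine surfaces and $S$ is normal. Then for every connected non-unipotent algebraic subgroup $G\subset\Aut(S)$, the image $\phi(G)$ is an algebraic subgroup of $\Aut(S')$, and $\phi(G)\simeq G$ as algebraic groups.
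\end{thm}

In \cite{LRU} both surfaces are assumed to be normal. The normality of $S$ is necessary (Example~\ref{nonnormal}), and so is the exclusion of unipotent groups \cite[Section~6.4]{LRU}. A few more lines give a second result of the same authors \cite[Theorem~1.3]{LRU}.

\begin{thm}\label{toricthm}
Let $S$ and $S'$ be normal affine surfaces whose automorphism groups are abstractly isomorphic. If $S$ is toric, then $S'\simeq S$.
\end{thm}

The original proof of Theorem~\ref{main} first characterizes algebraic elements by divisibility, using the degree growth of birational maps of surfaces. It then treats the possible surfaces and groups in turn. This requires Theorem~\ref{toricthm}, the amalgamated product structure of the automorphism groups of toric surfaces, the classifications of $\GM$-surfaces, of their root subgroups and of $\SL_2$-surfaces, and the description of the automorphisms of $\A^1$-fibrations.

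The main idea here is to follow a single maximal torus $T\subset\Aut(S)$. An argument of linear algebra shows that $\phi$ maps some Zariski dense subgroup of $T$ into an algebraic group (Proposition~\ref{dense}). This weak statement suffices, because a dense subgroup has the same centralizer as $T$, and $T$ is the largest divisible subgroup of that centralizer (Proposition~\ref{cent}). We deduce that $\phi(T)$ is a maximal torus. If $T$ has a root subgroup, then $\phi$ is a morphism on $T$ up to an automorphism of $\C$. This property passes to $G$, since for a suitable $T$ the group $G$ lies in the subgroup generated by the conjugates of $T$. Apart from the ind-group structure of $\Aut(S)$, the proof of Theorem~\ref{main} uses only textbook facts.

Our approach should be compared with the one developed after \cite{LRU} in arbitrary dimension. Cantat, Regeta and Xie proved that an irreducible commuting family of automorphisms of an affine variety generates an algebraic group if it contains the identity \cite[Theorem~B]{CRX}; see \cite{CKRS} for solvable families. From this, Regeta and van Santen deduced that abstract isomorphisms preserve unipotent elements, as well as the acting torus of a toric variety other than a torus \cite[Corollary~B and Theorem~C]{RvS}. Related results are \cite{Reg} on hyperbolic $\GM$-surfaces and \cite{Per} on varieties with few $\GA$-actions. None of these theorems is used below, but several ideas are borrowed. The use of irreducible commuting families comes from \cite{CRX}, and Proposition~\ref{dense} is our substitute for Theorem~B of that paper. The use of divisibility, root subgroups and models over $\Q$ comes from \cite{LRU}. Further credits are given next to the individual lemmas.

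\section{Automorphisms of affine surfaces}\label{prelim}

In this section we fix notation, list the standard facts that we use, and prove some easy lemmas. From now on $S$ and $S'$ are affine surfaces, normal only when we say so, $R=\OO(S)$, and $\phi\colon\Aut(S)\to\Aut(S')$ is an abstract group isomorphism.

\subsection{Ind-groups}

The group $\Aut(S)$ is an \emph{ind-group}: it is the union of a sequence of affine algebraic sets $A_1\subset A_2\subset\cdots$, each closed in the next, and the group operations are morphisms. A map $X\to\Aut(S)$ from a variety is a morphism exactly when the induced map $X\times S\to S$ is one; see \cite[Theorem~5.1.1]{FK} and \cite[Proposition~2.1]{KPZ}. A subset is closed if it meets every filter set $A_d$ in a closed set. The algebraic subgroups are the closed subgroups contained in a filter set, and they are linear. The centralizer $\Cent(X)$ of a subset $X\subset\Aut(S)$ is closed. Consequently $\Cent(X)=\Cent(\overline X)$.

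\begin{defin}
A subgroup $H\subset\Aut(S)$ is \emph{bounded} if, for every $f\in R$, the functions $f\circ h$ with $h\in H$ span a finite-dimensional space. A group is \emph{divisible} if it is commutative and each of its elements is an $n$-th power in it for every $n\geq1$.
\end{defin}

A bounded group $H$ preserves a finite-dimensional subspace $E$ that generates $R$. It therefore lies in the stabilizer of $S\subset E^*$ in $\GL(E^*)$, and $\overline H$ is an algebraic subgroup. Every homomorphism from a divisible group to $\Z$ or to a finite group is trivial. In particular, the closure of a bounded divisible subgroup is connected.

\subsection{Linear algebraic groups}

For (A)--(D) below see \cite[\S\S1, 2, 4, 10--12]{Bor}. For (E) see \cite{Mos} and \cite[Chapters~II.1 and II.2]{Jan}.

\begin{enumerate}[(A)]
\item A subgroup of an ind-group that is a constructible subset of a filter set is an algebraic subgroup. A bijective homomorphism of algebraic groups is an isomorphism.
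\item An algebraic group generated by a family of closed connected subgroups is a finite product $H_1\cdots H_n$ of members of the family.
\item A connected nilpotent group is the direct product of a torus and a unipotent group. A commutative group is the direct product of a diagonalizable group and a vector group.
\item Let $T_0$ be a maximal torus of a connected group $G$. If $T_0$ is trivial, then $G$ is unipotent. If $T_0\neq G$, then $T_0$ normalizes a subgroup of $G$ isomorphic to $\GA$. The centralizer of $T_0$ in $G$ is connected and nilpotent, and its conjugates generate $G$.
\item A connected group is a semidirect product $L\ltimes U$ of a connected reductive group and a unipotent group. The group $L$ has a split model over $\Q$, and every representation of $L$ is isomorphic to one defined over $\Q$ for this model.
\end{enumerate}

A faithful torus action is free on a dense open subset. Hence a torus in $\Aut(S)$ has dimension at most two and is contained in a \emph{maximal torus}, that is, in one which is maximal for inclusion. A two-dimensional torus has an open orbit.

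\begin{lem}\label{open}
If a commutative subgroup $H\subset\Aut(S)$ has an open orbit, then $\Cent(H)=H$.
\end{lem}

\begin{proof}
An element $g\in\Cent(H)$ preserves the unique open orbit $Hp$, so $gp=hp$ for some $h\in H$. Then $g$ and $h$ agree on $Hp$, and hence on $S$.
\end{proof}

\subsection{Root subgroups}

A \emph{root subgroup} of a torus $T\subset\Aut(S)$ is an algebraic subgroup $U\simeq\GA$ of $\Aut(S)$ normalized by $T$. For an isomorphism $u\colon\GA\to U$ we have $tu(a)t^{-1}=u(\chi(t)a)$, where the character $\chi$ of $T$ is called the \emph{weight} of $U$. For normal surfaces the next lemma is known; compare \cite{AK} and \cite[Section~4.4]{LRU}.

\begin{lem}\label{enlarge}
Let $T_0\times U\subset\Aut(S)$ be the direct product of a non-trivial torus and a non-trivial unipotent group. Then $\dim T_0=1$, and $U$ is a root subgroup with non-trivial weight of a two-dimensional torus $T\supset T_0$.
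\end{lem}

\begin{proof}
Lemma~\ref{open} gives $\dim T_0=1$. Let $U_0\simeq\GA$ be central in $U$. Choose a point that has trivial stabilizer in $T_0$ and is not fixed by $U_0$. By the Jordan decomposition, its stabilizer in $T_0\times U_0$ is trivial. Its orbit is thus open, and $U=U_0$ by Lemma~\ref{open}.

Restriction to this orbit embeds $R$ in $\C[x^{\pm1},y]$, where $T_0$ rescales $x$ and $U$ translates $y$. So $R$ is spanned by elements $x^iP(y)$ and is stable under $\partial/\partial y$. Together with $x^iP(y)\neq0$ it therefore contains $x^iy^j$ for $0\leq j\leq\deg P$. Thus $R$ is spanned by monomials, and the torus of all maps $(x,y)\mapsto(sx,ty)$ acts faithfully on $S$. It has the required properties.
\end{proof}

The following argument is adapted from the proof of \cite[Proposition~4.1]{RvS}.

\begin{lem}\label{torsion}
Let $U\simeq\GA$ be an algebraic subgroup of $\Aut(S)$. If $g\in\Aut(S)$ has finite order and commutes with every element of $\Cent(U)$, then $g=\id$.
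\end{lem}

\begin{proof}
The group $U$ acts on $R$ by the operators $\exp(a\delta)$, $a\in\C$, for a locally nilpotent derivation $\delta\neq0$. For $f\in\ker\delta$ the derivation $f\delta$ is locally nilpotent and commutes with $\delta$. Hence $g^*$ commutes with $\exp(f\delta)$, and so with its logarithm $f\delta$. Comparing with the case $f=1$, we get $g^*(f)\delta=f\delta$. Thus $g^*$ is the identity on $\ker\delta$. Every non-zero eigenspace of $g^*$ is $\delta$-stable, so it meets $\ker\delta$ non-trivially. The diagonalizable operator $g^*$ therefore has $1$ as its only eigenvalue.
\end{proof}

Normality enters the proof of Theorem~\ref{main} only through the next lemma, a special case of Demazure's description of roots \cite{Dem}.

\begin{lem}\label{toric}
Let $S$ be normal and let $T\subset\Aut(S)$ be a two-dimensional torus. Then one of the following holds:
\begin{enumerate}[\rm(a)]
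\item $S\simeq\GM^2$ with $T$ acting by translations, and $S$ has no non-trivial $\GA$-action;
\item $T$ has root subgroups with weights $\chi_0$, $\chi_1$ and $\chi_2=\chi_0^{-1}\chi_1^2$, where $\chi_0,\chi_1$ is a basis of the character lattice.
\end{enumerate}
\end{lem}

\begin{proof}
The surface is toric. So $T$ acts by $(x,y)\mapsto(sx,ty)$, and $R$ is spanned by the monomials $x^iy^j$ with $(i,j)$ in a two-dimensional rational polyhedral cone. If the cone is $\RR^2$ we are in case (a), since every morphism $\A^1\to\GM^2$ is constant. Otherwise, after a monomial change of coordinates, the cone is defined by $j\geq0$ and possibly one more inequality $di+ej\geq0$ with $d>0$. For all large $k$ the derivation $x^k\partial/\partial y$ preserves $R$. It defines the root subgroup $(x,y)\mapsto(x,y+ax^k)$, of weight $s^{-k}t$. Three consecutive values of $k$ give (b).
\end{proof}

\section{Divisible subgroups and maximal tori}\label{tori}

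The goal of this section is to show that $\phi$ preserves maximal tori.

\subsection{Abstract images of tori}

\begin{prop}\label{dense}
Let $T$ be a torus and $\rho\colon T\to\Aut(S)$ an abstract homomorphism. Then $\rho(\Gamma)$ is bounded for some Zariski dense subgroup $\Gamma\subset T$.
\end{prop}

\begin{proof}
The group $H=\Cent(\Cent(\rho(T)))$ is closed and commutative, and it contains $\rho(T)$. It is a countable union of varieties, namely the irreducible components of the sets $H\cap A_d$. Since $T$ is not a countable union of proper closed subsets, one of these varieties $V$ has dense preimage in $T$. After a translation by an element of $\rho(T)$, we may assume that $\id\in V$. We may also assume that $V\neq\{\id\}$, since otherwise we can take $\Gamma=\ker\rho$.

For $p\in S$ consider the irreducible closed sets
\[
\{p\}\subset\overline{Vp}\subset\overline{VVp}\subset\overline{VVVp}\subset\cdots.
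\]
This chain is stationary as soon as two consecutive terms agree. As $\dim S=2$, the set $Y_p=\overline{VVp}$ satisfies $vY_p\subset Y_p$, and hence $vY_p=Y_p$, for all $v\in V$.

For $f\in R$ define $f_p\in\OO(V\times V)$ by $f_p(v,w)=f(vwp)$. For a finite-dimensional subspace $M\subset\OO(V\times V)$, consider the vector space
\[
R_M=\{f\in R\mid f_p\in M\text{ for all }p\in S\}.
\]
We make three observations.
\begin{enumerate}[(i)]
\item Every $f\in R$ lies in some $R_M$, because $(v,w,p)\mapsto f(vwp)$ belongs to $\OO(V\times V)\otimes R$.
\item $R_M$ is $H$-stable, because $(f\circ h)_p=f_{hp}$ for $h\in H$.
\item The space of restrictions $R_M|_{Y_p}$ has dimension at most $\dim M$, because $f_p$ determines $f|_{Y_p}$.
\end{enumerate}

\emph{Case 1: some orbit $Hp$ is dense in $S$.} We show that the group $\langle V\rangle$ generated by $V$ is bounded, so that we can take $\Gamma=\rho^{-1}(\langle V\rangle)$. The group algebra $\C[\langle V\rangle]$ acts on $R_M$ and on $R_M|_{Y_p}$; we write $f\cdot a$ for this action. By (iii), the annihilator $I$ of $R_M|_{Y_p}$ has finite codimension. For $a\in I$, $f\in R_M$ and $h\in H$, the commutativity of $H$ and (ii) give
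\[
(f\cdot a)(hp)=\big((f\circ h)\cdot a\big)(p)=0.
\]
As $Hp$ is dense, $I$ annihilates $R_M$. So the $\langle V\rangle$-orbit of each $f\in R_M$ spans a finite-dimensional space, and we conclude by (i).

\emph{Case 2: no orbit of $H$ is dense in $S$.} We take for $\Gamma$ the torsion subgroup of $T$. If $p$ is not fixed by $V$, then $Y_p$ is a curve, and hence an irreducible component of $\overline{Hp}$. The divisible group $\rho(T)$ permutes these finitely many components, so it preserves $Y_p$.

Let $f\in R_M$ and let $F\subset\rho(\Gamma)$ be a finite subgroup. By (ii), $f$ is a sum of $r$ non-zero eigenvectors of $F$ in $R_M$ with distinct characters. Choose a point $p$ that is not fixed by $V$ and at which none of them vanishes. Their restrictions to $Y_p$ are again non-zero eigenvectors with distinct characters, so $r\leq\dim M$ by (iii). Thus the $F$-orbit of $f$ spans a space of dimension at most $\dim M$. Every finite subset of $\rho(\Gamma)$ lies in such an $F$, so the same bound holds for the $\rho(\Gamma)$-orbit of $f$. Again we conclude by (i).
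\end{proof}

\subsection{The centralizer of a maximal torus}

\begin{prop}\label{cent}
Let $T\subset\Aut(S)$ be a non-trivial maximal torus. Then every divisible subgroup $D\subset\Cent(T)$ is contained in $T$.
\end{prop}

\begin{proof}
By Lemma~\ref{open} we may assume that $\dim T=1$. It is enough to show that the divisible group $TD$ is bounded. Indeed, its closure is then connected and commutative. By (C) and the maximality of $T$, the closure equals $T\times U$ with $U$ unipotent, and $U$ is trivial by Lemma~\ref{enlarge}.

Let $R=\bigoplus_{i\in\Z}R_i$ be the grading defined by $T$. The algebra $R_0$ is finitely generated, and each $R_i$ is a finitely generated $R_0$-module preserved by $D$. The field $K=\C(S)^T$ is the function field of a smooth projective curve $C$, on which $D$ acts. Let $\Sigma\subset C$ be the finite, possibly empty, set of points where some element of $R_0$ has a pole. The group $D$ permutes $\Sigma$, and so fixes it pointwise.

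Fix a non-zero $f\in R_i$. For $g\in D$ put $c_g=(f\circ g)/f\in K^*$, so that $c_{gh}=(c_g\circ h)\,c_h$. For $q\in\Sigma$ the map $g\mapsto\ord_q(c_g)$ is then a homomorphism $D\to\Z$, and hence is zero. Outside $\Sigma$, the poles of $c_g$ are bounded independently of $g$, because $c_g$ lies in the finitely generated $R_0$-module $f^{-1}R_i\subset K$. So all the $c_g$ lie in the finite-dimensional space $H^0(C,\OO_C(\Delta))$ for a single divisor $\Delta$. Since $T$ acts on $R_i$ by scalars, the $TD$-orbit of $f$ spans a finite-dimensional space.
\end{proof}

\subsection{Images of maximal tori}

\begin{prop}\label{maxtori}
If $T\subset\Aut(S)$ is a non-trivial maximal torus, then $\phi(T)$ is a maximal torus of $\Aut(S')$ of the same dimension.
\end{prop}

\begin{proof}
By Proposition~\ref{dense} there is a dense subgroup $\Gamma\subset T$ such that $B=\overline{\phi(\Gamma)}$ is a commutative algebraic group. Subgroups of finite index in $\Gamma$ are still dense, so we may assume that $B$ is connected. We have
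\[
\Cent(B)=\phi(\Cent(\Gamma))=\phi(\Cent(T)).
\]
Proposition~\ref{cent} therefore shows that
\begin{equation}\label{div}
\text{every divisible subgroup of $\Cent(B)$ is contained in $\phi(T)$.}
\end{equation}

Suppose that $B$ has an algebraic subgroup $U\simeq\GA$. By \eqref{div}, $\phi^{-1}(U)$ is an infinite subgroup of $T$, so its closure contains an element $t\neq\id$ of finite order. Whatever commutes with $\phi^{-1}(U)$ commutes with $t$. Hence $\phi(t)$ commutes with $\Cent(U)$, contrary to Lemma~\ref{torsion}.

So $B$ is a non-trivial torus by (C). Let $T'\supset B$ be a maximal torus of $\Aut(S')$. By \eqref{div} we have $T'\subset\phi(T)$. Then $\phi(T)$ is a divisible subgroup of $\Cent(T')$, and Proposition~\ref{cent} applied to $S'$ gives $\phi(T)=T'$. The dimensions agree because $\GM^n$ has exactly $2^n-1$ involutions.
\end{proof}

\section{Root subgroups and field automorphisms}\label{fields}

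In this section we describe $\phi$ on a maximal torus that has a root subgroup. An automorphism of $\C$ appears in the description, and we show that it does not change the groups we are interested in.

\subsection{Regularity up to a field automorphism}

Let $\tau$ be an automorphism of the field $\C$. Applying $\tau$ to the coordinates maps an affine variety $X$ bijectively onto an affine variety $X^\tau$. We denote this bijection by $\tau_X$. The construction is compatible with morphisms and products. So conjugation by $\tau_S$ is a group isomorphism $\Aut(S)\to\Aut(S^\tau)$, which restricts to $\tau_G\colon G\to G^\tau$ on each algebraic subgroup $G$.

\begin{defin}
We say that $\phi$ is \emph{$\tau$-regular} on an algebraic subgroup $G\subset\Aut(S)$ if $\phi\circ\tau_G^{-1}\colon G^\tau\to\Aut(S')$ is a morphism. By (A), $\phi(G)$ is then an algebraic subgroup isomorphic to $G^\tau$.
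\end{defin}

This property clearly passes to closed subgroups of $G$ and to conjugates of $G$.

\begin{lem}\label{glue}
If an algebraic subgroup $G\subset\Aut(S)$ is generated by closed connected subgroups on which $\phi$ is $\tau$-regular, then $\phi$ is $\tau$-regular on $G$. In particular, if $\phi$ is $\tau$-regular on a torus $T$, then it is $\tau$-regular on $TU$ for every root subgroup $U$ of $T$ with non-trivial weight.
\end{lem}

\begin{proof}
Replacing $S$ by $S^\tau$, we may assume that $\tau=\id$. Write $G=H_1\cdots H_n$ as in (B). The graph of $\phi|_G$ is the image of the morphism
\[
H_1\times\dots\times H_n\to G\times\Aut(S'),\qquad (h_1,\dots,h_n)\mapsto\big(h_1\cdots h_n,\ \phi(h_1)\cdots\phi(h_n)\big).
\]
By (A), the graph is an algebraic group and its projection to $G$ is an isomorphism. Hence $\phi|_G$ is a morphism. For the last assertion, the formula $tu(a)t^{-1}u(a)^{-1}=u((\chi(t)-1)a)$ shows that the algebraic group $TU$ is generated by conjugates of $T$.
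\end{proof}

The next lemma is the classical reconstruction of a field from its affine group. For its use in this context see \cite{Des}, \cite[Section~5]{LRU} and \cite[Section~7]{RvS}.

\begin{lem}\label{root}
Let $T\subset\Aut(S)$ be a non-trivial maximal torus with a root subgroup $U$ of weight $\chi$. Then $\chi$ is non-trivial and $\phi(U)$ is a root subgroup of $\phi(T)$. Its weight $\chi'$ satisfies $\chi'\circ\phi=\tau\circ\chi$ on $T$ for some field automorphism $\tau$ of $\C$.
\end{lem}

\begin{proof}
The group $U$ is divisible, so $\chi$ is non-trivial by Proposition~\ref{cent}. Hence $T$ acts transitively on $U\setminus\{\id\}$ by conjugation. By Proposition~\ref{maxtori}, $\phi(T)$ is a torus, and it acts transitively on $\phi(U)\setminus\{\id\}$. So $\phi(U)$ is an algebraic group by (A). Being commutative and torsion-free, it is a vector group by (C). The linear action of $\phi(T)$ on it has an eigenvector, and transitivity forces $\dim\phi(U)=1$.

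Choose isomorphisms $u\colon\GA\to U$ and $u'\colon\GA\to\phi(U)$ with $u'(1)=\phi(u(1))$. Define $\tau$ by $\phi(u(a))=u'(\tau(a))$. It is an additive bijection with $\tau(1)=1$, and
\[
\tau(\chi(t)a)=\chi'(\phi(t))\,\tau(a)\qquad\text{for all }t\in T,\ a\in\C.
\]
Taking $a=1$ gives $\chi'\circ\phi=\tau\circ\chi$. Since $\chi$ is surjective, the same formula then shows that $\tau$ is multiplicative.
\end{proof}

\begin{prop}\label{regular}
Let $S$ be normal and let $T\subset\Aut(S)$ be a non-trivial maximal torus that has a root subgroup. Then $\phi$ is $\tau$-regular on $T$ for some $\tau$.
\end{prop}

\begin{proof}
Suppose that $\dim T=1$, and take $\chi$, $\chi'$ and $\tau$ from Lemma~\ref{root}. Identify $T$ and $\phi(T)$ with $\GM$ in such a way that $\chi(t)=t^k$ and $\chi'(t)=t^{k'}$ with $k,k'>0$. Since $\phi(\ker\chi)=\ker\chi'$, we have $k=k'$. Thus $\phi(t^k)=\tau(t^k)$ for all $t$, that is, $\phi=\tau$ on $T$.

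Suppose that $\dim T=2$. Take the weights $\chi_0,\chi_1,\chi_2$ from Lemma~\ref{toric}(b), and write $\chi_i'\circ\phi=\tau_i\circ\chi_i$ as in Lemma~\ref{root}. The map $(\chi_0,\chi_1)\colon T\to\GM^2$ is an isomorphism. So $(\chi_0',\chi_1')\colon\phi(T)\to\GM^2$ is bijective, and hence an isomorphism too. In these coordinates $\phi(a,b)=(\tau_0(a),\tau_1(b))$ and $\ker\chi_2=\{(b^2,b)\mid b\in\C^*\}$. The closed subgroup
\[
\ker\chi_2'=\phi(\ker\chi_2)=\{(\tau_0(b)^2,\tau_1(b))\mid b\in\C^*\}
\]
projects bijectively onto the second factor, so it is the graph of a character. Thus there is an integer $n$ with $\tau_0(b)^2=\tau_1(b)^n$ for all $b$. Taking $b=2$ gives $n=2$. As every complex number is a square, $\tau_0=\tau_1$.
\end{proof}

\subsection{Models over the rational numbers}

For toric surfaces, the next lemma is obtained in \cite[Section~5]{LRU} from a list of the algebraic subgroups. We argue directly.

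\begin{lem}\label{rational}
Every connected algebraic subgroup $G\subset\Aut(S)$ has, as an algebraic group, a model over $\Q$. In particular, $G^\tau\simeq G$ for every field automorphism $\tau$.
\end{lem}

\begin{proof}
Write $G=L\ltimes U$ as in (E). The exponential identifies $U$ with $\uu=\Lie U$, and the Baker--Campbell--Hausdorff formula has rational coefficients. So it suffices to find a basis of $\uu$ in which both the bracket and the action of $L$ are defined over $\Q$. If $U$ is commutative, (E) provides one. Assume that $U$ is not commutative.

In a unipotent group, a closed subgroup of codimension at most one contains all commutators. Hence a unipotent algebraic subgroup of $\Aut(S)$ whose general orbits have dimension at most one is commutative. So $U$ has an open orbit $\Omega$, which is $G$-stable. The center $Z$ of $U$ acts freely on $\Omega$. It has dimension one, since $\dim Z=2$ would give $U=Z$ by Lemma~\ref{open}.

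Let $U_p$ be the stabilizer of a point $p\in\Omega$. The group $W=ZU_p$ has codimension one in $U$. It is therefore normal in $U$, and so it does not depend on $p$. It follows that $G$ normalizes $W$ and that $Wp=Zp$ for all $p\in\Omega$. In particular, $W$ is commutative.

Put $\ww=\Lie W$ and choose an $L$-stable complement $\C\xi$ of $\ww$ in $\uu$. The kernel of the nilpotent operator $N=[\xi,\cdot\,]$ on $\ww$ is the line $\Lie Z$, so $N$ has a single Jordan block. Choose an $L$-stable complement $\C\eta$ of $N\ww=[\uu,\uu]$ in $\ww$. Then
\[
\xi,\ \eta,\ N\eta,\ \dots,\ N^{\dim\ww-1}\eta
\]
is a basis of $\uu$ with structure constants in $\{0,\pm1\}$. The group $L$ acts on each basis vector by a character, and characters are defined over $\Q$ by (E).
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Connected algebraic subgroups}

\begin{proof}[Proof of Theorem~\ref{main}]
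Let $T_0$ be a maximal torus of $G$. By (C) and (D), it is non-trivial and its centralizer in $G$ is $T_0\times U$ with $U$ unipotent. Choose a maximal torus $T$ of $\Aut(S)$ containing $T_0$. If $U$ is non-trivial, we take for $T$ the torus given by Lemma~\ref{enlarge}.

Assume first that $T$ has a root subgroup. By Proposition~\ref{regular}, $\phi$ is $\tau$-regular on $T$ for some $\tau$. By Lemma~\ref{glue} it is $\tau$-regular on $TU$, and hence on $T_0\times U$. The conjugates of $T_0\times U$ in $G$ generate $G$, so Lemma~\ref{glue} shows that $\phi$ is $\tau$-regular on $G$. Thus $\phi(G)$ is an algebraic subgroup isomorphic to $G^\tau$, and $G^\tau\simeq G$ by Lemma~\ref{rational}.

Assume now that $T$ has no root subgroup. Then neither has $T_0$: either $T_0=T$, or $\dim T=2$ and we are in case (a) of Lemma~\ref{toric}. Hence $G=T_0$ by (D). If $G=T$, we conclude by Proposition~\ref{maxtori}. Otherwise $S=\GM^2$, and in suitable coordinates $G=\GM\times\{1\}$. As in \cite[Section~5]{LRU}, we then note that $G=T\cap\Cent(h)$ for the automorphism $h(x,y)=(xy,y)$. So $\phi(G)=\phi(T)\cap\Cent(\phi(h))$ is a closed subgroup of the torus $\phi(T)$. It is divisible and contains exactly one involution, so it is isomorphic to $\GM$.
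\end{proof}

\subsection{Toric surfaces}

Here we use the full description of the roots of an affine toric surface \cite{Dem}, \cite[Theorem~2.7]{Lie}. The surface is determined by the set $P$ of primitive generators of the rays of its cone, which has at most two elements. With our sign convention, the weights of the root subgroups are the characters $\chi$ such that $\langle\chi,v\rangle=1$ for some $v\in P$ and $\langle\chi,v'\rangle\leq0$ for $v'\in P\setminus\{v\}$.

\begin{proof}[Proof of Theorem~\ref{toricthm}]
Let $T$ be the acting torus of $S$. By Proposition~\ref{maxtori}, $S'$ is toric with acting torus $\phi(T)$. By Lemma~\ref{root}, applied to $\phi$ and $\phi^{-1}$, the root subgroups of the two tori correspond under $\phi$. If there are none, both surfaces are isomorphic to $\GM^2$ by Lemma~\ref{toric}.

Otherwise $\phi$ is $\tau$-regular on $T$ for some $\tau$, by Proposition~\ref{regular}. Toric surfaces are defined over $\Q$, so we may replace $S$ by $S^\tau$ and assume that $\tau=\id$. By Lemma~\ref{glue}, $\phi$ is also a morphism on every root subgroup. Hence $\phi|_T$ identifies the two character lattices and the two sets of weights. We finish as in \cite[Section~6.3]{LRU}. The affine lines containing infinitely many weights are exactly the lines $\langle\,\cdot\,,v\rangle=1$ with $v\in P$. So the weights determine $P$, and $S\simeq S'$.
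\end{proof}

\subsection{A counterexample}

We close by showing that Theorem~\ref{main} fails without the normality of $S$.

\begin{exa}\label{nonnormal}
Let $S=\Spec\C[x^2,x^3,y^2,y^5]$. An automorphism of $S$ lifts to the normalization $\A^2$, where it preserves the preimage $\{xy=0\}$ of the singular locus. So it has the form $(ax,by)$ or $(ay,bx)$. The second form is impossible, since $x^3\in\OO(S)$ and $y^3\notin\OO(S)$. Thus $\Aut(S)=\GM^2$. The abstract automorphism $(a,b)\mapsto(a,\bar b)$ of this group sends the diagonal torus onto a proper Zariski dense subgroup, which is not algebraic.
\end{exa}

\end{document}
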